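\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathfrak{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{applemma}{Lemma}
\renewcommand{\theapplemma}{A.\arabic{applemma}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Fujita and Kato type exponents: a short proof]{A short proof of the
Fujita and Kato type exponents for semilinear evolution equations with
scale-invariant damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two global existence theorems of Ebert, Marques
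and Nunes do Nascimento for
\[
u_{tt}+(-\Delta)^\sigma u+\frac{\mu}{1+t}\,u_t=|u|^p,\qquad \sigma>1,
\]
with small data in $L^1\cap L^2$. The Kato type case $\mu<1$ and the Fujita
type case $\mu>1$ follow from the same linear estimate, which comes from
Gronwall's inequality, van der Corput's lemma and scaling. The argument needs
no representation by Hankel functions and no multiplier theorem. It also
allows a wider range of $\mu$ and every supercritical $p$, and it gives
$L^q$ decay without loss for all $2\leq q\leq\infty$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with small global solutions of the Cauchy problem
\begin{equation}\label{eq:CP}
\begin{cases}
u_{tt}+(-\Delta)^\sigma u+\dfrac{\mu}{1+t}\,u_t=|u|^p, & t\geq0,\ x\in\R^n,\\[1mm]
u(0,x)=0,\quad u_t(0,x)=u_1(x), & x\in\R^n,
\end{cases}
\end{equation}
with $\sigma>1$, $\mu>0$ and $p>1$.

We first recall what is known. Without damping, the critical exponent in low
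dimension is the Kato type exponent $(n+\sigma)/[n-\sigma]_+$, see \cite{EL}.
For the wave equation with constant damping it is the Fujita exponent $1+2/n$,
see \cite{TY,Z}. For the wave equation with the damping in \eqref{eq:CP}, the
Fujita exponent persists when $\mu$ is large \cite{DA15}, and a shifted Strauss
exponent appears for smaller $\mu$ \cite{DLR,DA21}.

For $\sigma>1$, Ebert, Marques and Nunes do Nascimento
\cite[Theorems 2.1 and 2.2]{EMN} proved, under some restrictions on $n$, $\mu$
and $p$, that small solutions are global above the exponent
\[
p_c=1+\frac{2\sigma}{n-\sigma+\sigma\mu}\quad\text{if }\mu<1,
\qquad\qquad
p_c=1+\frac{2\sigma}{n}\quad\text{if }\mu>1 .
\]
Following Wirth \cite{Wi}, they write the linear solution in terms of Hankel
functions, and they estimate it in four zones of the phase space. The
resulting decay rates change with the relative position of $\mu$ and $q$, so
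each of the two nonlinear proofs splits into several cases.

The closest later work is by Aslan and Ebert \cite[Theorem 2.1]{AE}. For
$\sigma\geq2$ and $\mu<1$ they used dispersion to reach the range \eqref{eq:K}
below and to remove the upper bound on $p$. Their proof combines the Hankel
representation with the Mikhlin--H\"ormander theorem and the oscillatory
multiplier theorems of \cite{DEL}. It gives $L^q$ estimates for finite $q$ with
an arbitrarily small loss of decay, so it does not recover the estimates stated
in \cite{EMN}.

Our aim is to prove both theorems of \cite{EMN} by one elementary argument. We
show that for large times the fundamental solution has the self-similar decay
rate in $L^2$ and in $L^\infty$, as a heat kernel does. Both bounds come from
the same geometric series. They require only one frequency derivative of the
amplitude, and that derivative can be read off from the scale invariance of the
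ordinary differential equation, without solving it. The nonlinear problem then
reduces to the convergence of a single integral.

Several ingredients are borrowed. Estimating the ordinary differential
equation directly in two zones is a standard method, see for instance
\cite{NW}. The symmetry $\mu\leftrightarrow2-\mu$ is classical and is used
together with scaling in \cite{DA21}. The reduction to a single initial time,
and the use of dispersion to enlarge the range of parameters, appear in
\cite{AE}. The operator $D$ in Section~\ref{sec:linear} is the usual scaling
vector field, written in the frequency variable. Lemma~\ref{lem:shell} is a
weak form of the radial dispersive estimate of Guo, Peng and Wang \cite{GPW},
and our proof is a shortened version of theirs.

The paper is organized as follows:
\begin{itemize}
\item Section~\ref{sec:results} states the result and compares it with
\cite{EMN};
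\item Section~\ref{sec:linear} contains the linear estimate;
\item Section~\ref{sec:NL} contains the proof of global existence;
\item Section~\ref{sec:test} recalls, for completeness, the proof of the known
nonexistence result;
\item the Appendix fixes notation and states the two textbook facts on
oscillatory integrals that we quote.
\end{itemize}

\section{Main results}\label{sec:results}

We write $\A=L^1(\R^n)\cap L^2(\R^n)$ and
\[
d=\frac n\sigma,\qquad a=d-[1-\mu]_+,\qquad
\kappa=\min\Big\{\frac\mu2,\,1+\frac d2\Big\},
\]
so that $p_c=1+2/a$ in both cases. An \emph{energy solution} is a function
$u\in C([0,\infty),H^\sigma)\cap C^1([0,\infty),L^2)$ that takes the initial
data and satisfies the equation in $H^{-\sigma}$.

\begin{theorem}\label{thm:main}
Let $\sigma>1$ and $1\leq n<2\sigma$. Suppose that either
\begin{equation}\label{eq:K}
[1-d]_+<\mu<\min\{1,\,2-d\}
\end{equation}
or
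\begin{equation}\label{eq:F}
\mu>\max\{1,\,d\},\qquad \mu\neq d+2,
\end{equation}
and let $p>1+2/a$. There is $\epsilon>0$ such that, whenever
$\|u_1\|_\A\leq\epsilon$, problem \eqref{eq:CP} has exactly one energy solution
$u$. It belongs to $L^\infty([0,\infty)\times\R^n)$, and for all $t\geq0$
\begin{align}
\|u(t,\cdot)\|_{L^q}
&\lesssim(1+t)^{-a+\frac dq}\,\|u_1\|_\A,\qquad 2\leq q\leq\infty,
\label{eq:Lq}\\
\|u(t,\cdot)\|_{\dot H^\sigma}+\|u_t(t,\cdot)\|_{L^2}
&\lesssim(1+t)^{-\kappa}\,\|u_1\|_\A .
\label{eq:energy}
\end{align}
\end{theorem}

\begin{remark}[Kato type case]
Theorem 2.1 of \cite{EMN} assumes $d<1$, $1-d<\mu<1$, two further restrictions
on $\mu$, and $p_c<p\leq q_1=2d/[2d-2+\mu]_+$. These hypotheses imply
\eqref{eq:K}. The estimates asserted there are \eqref{eq:Lq} for
$2\leq q\leq q_1$, the $L^\infty$ rate $(1+t)^{-\min\{a,\mu/2\}}$, and
\eqref{eq:energy}. All of them are contained in Theorem~\ref{thm:main}. This
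includes a finite endpoint $q=q_1$, where the linear estimate
\cite[Corollary 3.2]{EMN} carries an extra logarithm.
\end{remark}

\begin{remark}[Fujita type case]
Theorem 2.2 of \cite{EMN} assumes $d<2$,
$\mu>\max\{1,d+\frac{2d}{d+2}\}$, $\mu\notin\{2d,d+2\}$ and
$p_c<p\leq d/[2d-\mu]_+$. These hypotheses imply \eqref{eq:F}. Its energy
estimate is \eqref{eq:energy}. Its $L^q$ and $L^\infty$ estimates follow from
\eqref{eq:Lq}, both as printed, with the coefficient $n/(2\sigma)$, and in the
stronger form with $n/\sigma$ that is used in its proof. According to
\cite[Section 1.2]{AE}, the version of \cite{EMN} published in 2024 lowers the
threshold for $\mu$ to $\max\{1,\frac{4d}{d+2}\}$, which is still at least
$\max\{1,d\}$.
\end{remark}

\begin{example}
Let $\sigma=2$ and $\mu\notin\{1,2+n/2\}$. The theorem covers $\mu>1/2$ if
$n=1$, every $\mu>0$ if $n=2$, and $\mu\in(0,1/2)\cup(3/2,\infty)$ if $n=3$.
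\end{example}

For integer $\sigma$ the condition on $p$ is known to be sharp. The next
statement combines \cite[Propositions 2.1 and 2.2]{EMN}, which rest on
\cite{DL,Wa}. It is not used in the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:blowup}
Let $\sigma\in\N$, $\mu>0$, $p>1$ and $a(p-1)\leq2$. If $u_1\in L^1$ has
positive integral, then \eqref{eq:CP} has no weak solution in
$L^p_{\mathrm{loc}}([0,\infty)\times\R^n)$.
\end{proposition}

\emph{From now on we write $t$ in place of $1+t$.} Thus the data are given at
$t=1$ and the damping coefficient is $\mu/t$.

\section{$(L^1\cap L^2)-L^q$ estimates for solutions}\label{sec:linear}

Throughout this section the hypotheses of Theorem~\ref{thm:main} are in force.
With $\beta=\max\{\mu/2,\,1-\mu/2\}$ they give
\begin{equation}\label{eq:hyp}
d<\min\{2,n\},\qquad 2\beta>\max\{1,d\},\qquad 2\beta\neq d+2,\qquad
a=d+\frac\mu2-\beta\in(0,2).
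\end{equation}

For $t\geq s\geq1$ and $\lambda>0$, let $\psi(t,s,\lambda)$ be the solution of
\[
\psi''+\frac\mu t\,\psi'+\lambda^2\psi=0,\qquad
\psi|_{t=s}=0,\quad\psi'|_{t=s}=1,
\]
where primes denote derivatives in $t$. The solution of the linear equation
with data $(0,g)$ at time $s$ is
\[
S(t,s)g=\F^{-1}\big(\psi(t,s,|\xi|^\sigma)\,\hat g\big).
\]
Uniqueness for the ordinary differential equation gives
\begin{equation}\label{eq:scaling}
\psi(t,s,\lambda)=s\,\psi(t/s,1,s\lambda),
\end{equation}
so it is enough to study $s=1$. The function
$w(t,\lambda)=t^{\mu/2}\psi(t,1,\lambda)$ is real and smooth in $(t,\lambda)$.
It solves
\begin{equation}\label{eq:ode}
y''+\lambda^2y=c\,t^{-2}y,\qquad
c=\frac\mu2\Big(\frac\mu2-1\Big)=\beta(\beta-1),
\end{equation}
with $w(1)=0$ and $w'(1)=1$. For any solution $y$ of \eqref{eq:ode} we factor
out the free oscillation by setting
\begin{equation}\label{eq:P}
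Py=e^{-i(t-1)\lambda}(y'+i\lambda y),\qquad\text{so that}\qquad
(Py)'=c\,t^{-2}e^{-i(t-1)\lambda}\,y .
\end{equation}
If $y$ is real, then $|Py|^2=|y'|^2+\lambda^2|y|^2$. Finally, put
\[
z=Pw,\qquad b(\lambda)=\min\{\lambda,1\}^{1-\beta}.
\]

\begin{lemma}\label{lem:ode}
For $t\geq1$ and $\lambda>0$ we have
\begin{alignat}{2}
|w|+t|w'|&\lesssim t^\beta &\qquad&\text{if }t\lambda\leq1,\label{eq:low}\\
|z|+\lambda|\partial_\lambda z|&\lesssim b(\lambda) &&\text{if }t\lambda\geq1.
\label{eq:high}
\end{alignat}
\end{lemma}

\begin{proof}
In the first two steps $y$ is any real solution of \eqref{eq:ode} with
\begin{equation}\label{eq:data}
\max\{1,\lambda\}\,|y(1)|+|y'(1)|\leq1,
\end{equation}
for example $y=w$.

\smallskip
\emph{The zone $t\lambda\leq1$.} The function $v=t^{-\beta}y$ satisfies
$(t^{2\beta}v')'=-\lambda^2t^{2\beta}v$. Let $M$ be the maximum of $|v|$ on
$[1,1/\lambda]$. Integrating twice and using $2\beta>1$, we get
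\[
|v'(t)|\leq t^{-2\beta}|v'(1)|+\lambda^2tM,\qquad
M\leq|v(1)|+\frac{|v'(1)|}{2\beta-1}+\frac M2 .
\]
Hence $|v|+t|v'|\lesssim1$, that is, $|y|+t|y'|\lesssim t^\beta$. This proves
\eqref{eq:low}.

\smallskip
\emph{The zone $t\lambda\geq1$.} This zone starts at
$t_0=\max\{1,1/\lambda\}$. We have $|Py(t_0)|\lesssim t_0^{\beta-1}=b(\lambda)$,
by the first step if $\lambda\leq1$ and by \eqref{eq:data} if $\lambda\geq1$.
By \eqref{eq:P},
\[
|(Py)'|\leq\frac{|c|}{\lambda t^2}\,|Py|,\qquad\text{and}\qquad
\int_{t_0}^\infty\frac{dt}{\lambda t^2}\leq1 .
\]
Gronwall's inequality gives
\begin{equation}\label{eq:Py}
|Py|+t\,|(Py)'|\lesssim b(\lambda),\qquad t\geq t_0 .
\end{equation}

\smallskip
\emph{The derivative in $\lambda$.} The operator
$D=\lambda\partial_\lambda-t\partial_t$ commutes with $t^2\partial_t^2$ and
annihilates $t\lambda$, so it maps solutions of \eqref{eq:ode} to solutions.
Thus $h=w+Dw$ is a real solution. It satisfies $h'=D(w')$ and
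$\lambda h=D(\lambda w)$, and its data are $h(1)=-1$ and $h'(1)=-w''(1)=0$.
Since $D((t-1)\lambda)=-\lambda$, we find $Dz=Ph+i\lambda z$, that is,
\[
\lambda\partial_\lambda z=tz'+P(h+i\lambda w).
\]
By \eqref{eq:Py} we have $|z|+t|z'|\lesssim b(\lambda)$, so only the last term
remains to be bounded. If $\lambda\leq1$, it is $O(b(\lambda))$ by
\eqref{eq:Py} applied to $h$ and $w$. If $\lambda\geq1$, then \eqref{eq:Py}
applied to $h/\lambda$ and $w$ gives $|h|+\lambda|w|\lesssim1$. Now
$P(h+i\lambda w)$ vanishes at $t=1$, and by \eqref{eq:P} its derivative is
$O(t^{-2})$. Hence it is $O(1)=O(b(\lambda))$.
\end{proof}

The next lemma is the only place where $\sigma>1$ matters. We do not need the
full dispersive rate $T^{-n/2}$. The rate $T^{-d/2}$ is enough, and since
$d<2$ it costs only one derivative of the amplitude.

\begin{lemma}\label{lem:shell}
For $T,N>0$, $x\in\R^n$ and $B\in C^1([N,2N])$,
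\[
\bigg|\int_{N\leq|\xi|^\sigma\leq2N}e^{i(x\cdot\xi\pm T|\xi|^\sigma)}
B(|\xi|^\sigma)\,d\xi\bigg|
\lesssim\Big(\frac NT\Big)^{d/2}
\max_{N\leq\lambda\leq2N}\big(|B|+\lambda|\partial_\lambda B|\big).
\]
\end{lemma}

\begin{proof}
After conjugating, rescaling $\xi$ and normalizing $B$, we may assume that the
sign is $+$, that $N=1$ and that the maximum equals $1$. The claim is trivial
for $T\leq2$, so let $T\geq2$. In polar coordinates the integral is
\[
I=\int_{S^{n-1}}\int_1^{2^{1/\sigma}}
e^{i(r\,x\cdot\omega+Tr^\sigma)}B(r^\sigma)\,r^{n-1}\,dr\,d\omega .
\]
On the interval of integration, every phase $\phi(r)=\eta r+Tr^\sigma$ with
$\eta\in\R$ satisfies $\phi'\geq T-|\eta|$ and $\phi''\gtrsim T$.

If $|x|\leq T/2$, Lemma~\ref{lem:vdC} with $k=1$ and $\eta=x\cdot\omega$ gives
$|I|\lesssim T^{-1}$. If $|x|\geq T/2$, we first integrate in $\omega$ using
Lemma~\ref{lem:sphere}, and then apply Lemma~\ref{lem:vdC} with $k=2$ and
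$\eta=\pm|x|$ to the two main terms. This gives
\[
|I|\lesssim|x|^{-\frac{n-1}2}\,T^{-\frac12}+|x|^{-\frac{n+1}2}
\lesssim T^{-\frac n2}.
\]
In both cases $|I|\lesssim T^{-d/2}$, because $d<\min\{2,n\}$.
\end{proof}

We collect the norms in \eqref{eq:Lq} and \eqref{eq:energy} in the quantity
\[
[u]_t=\sup_{2\leq q\leq\infty}t^{a-\frac dq}\|u(t)\|_{L^q}
+t^\kappa\big(\|u(t)\|_{\dot H^\sigma}+\|u_t(t)\|_{L^2}\big).
\]

\begin{proposition}\label{prop:linear}
For $t\geq s\geq1$ and $g\in\A$,
\begin{equation}\label{eq:linear}
[S(\cdot,s)g]_t\lesssim
s^{1+a}\big(s^{-d}\|g\|_{L^1}+s^{-d/2}\|g\|_{L^2}\big).
\end{equation}
\end{proposition}

\begin{proof}
We begin with $s=1$ and write $\lambda=|\xi|^\sigma$.

\smallskip
\emph{Energy.} Lemma~\ref{lem:ode} gives
\begin{equation}\label{eq:pointwise}
|\psi'|+(\lambda+t^{-1})|\psi|\lesssim
t^{-\mu/2}\,b\big(\max\{\lambda,t^{-1}\}\big).
\end{equation}
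We apply Plancherel's theorem, using $|\hat g|\leq\|g\|_{L^1}$ where
$\lambda\leq1$. Since $2\beta\neq d+2$,
\begin{align*}
\|S(t,1)g\|_{\dot H^\sigma}^2+\|\partial_tS(t,1)g\|_{L^2}^2
&\lesssim t^{-\mu}\Big(t^{2\beta-2-d}
+\int_{1/t}^1\lambda^{d+1-2\beta}\,d\lambda+1\Big)\|g\|_\A^2\\
&\lesssim t^{-\mu+[2\beta-2-d]_+}\|g\|_\A^2=t^{-2\kappa}\|g\|_\A^2 .
\end{align*}

\smallskip
\emph{Lebesgue norms.} We have $S(t,1)g=t^{-\mu/2}\,W(t)*g$, where
$W(t)=\F^{-1}w(t,|\xi|^\sigma)$. Split the frequency space into the ball
$\lambda\leq1/t$ and the shells $N\leq\lambda\leq2N$, where $N=2^j/t$ and
$j=0,1,\dots$. The ball has measure $\approx t^{-d}$, and on it
$|w|\lesssim t^\beta$. Each shell has measure $\approx N^d$, and on it, by
\eqref{eq:high},
\[
w=\operatorname{Im}\big(e^{i(t-1)\lambda}B\big),\qquad B=\frac z\lambda,\qquad
|B|+\lambda|\partial_\lambda B|\lesssim\frac{b(N)}N .
\]
Because $d<2\beta$ and $d<2$,
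\[
\Sigma:=\sum_NN^{\frac d2-1}b(N)
=\sum_{N\leq1}N^{\frac d2-\beta}+\sum_{N>1}N^{\frac d2-1}
\lesssim t^{\beta-\frac d2}.
\]
Plancherel's theorem and Lemma~\ref{lem:shell} with $T=t-1$ give, respectively,
\begin{alignat*}{2}
\|W(t)\|_{L^2}&\lesssim t^{\beta-\frac d2}+\Sigma\lesssim t^{\beta-\frac d2},
&\qquad&t\geq1,\\
\|W(t)\|_{L^\infty}&\lesssim t^{\beta-d}+(t-1)^{-\frac d2}\,\Sigma
\lesssim t^{\beta-d},&&t\geq2 .
\end{alignat*}
Since $\beta-\mu/2=d-a$, Young's inequality yields
\begin{equation}\label{eq:s1}
\|S(t,1)g\|_{L^q}\lesssim t^{-a+\frac dq}\|g\|_\A
\end{equation}
for $q=2$, $t\geq1$, and for $q=\infty$, $t\geq2$. For $q=\infty$ and $t\leq2$,
\eqref{eq:s1} follows from the $L^2$ and energy bounds, as
$H^\sigma\subset L^\infty$ for $n<2\sigma$. H\"older's inequality extends
\eqref{eq:s1} to all $q\in[2,\infty]$ with a uniform constant. This proves
\eqref{eq:linear} for $s=1$.

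\smallskip
\emph{General $s$.} Let $g_s(x)=g(s^{1/\sigma}x)$. Then $\|g_s\|_\A$ is the
expression in parentheses in \eqref{eq:linear}, and \eqref{eq:scaling} says that
\[
S(t,s)g(x)=s\,\big(S(t/s,1)g_s\big)(s^{-1/\sigma}x).
\]
Therefore
\begin{align*}
\|S(t,s)g\|_{L^q}&\lesssim s^{1+\frac dq}\,(t/s)^{-a+\frac dq}\|g_s\|_\A
=t^{-a+\frac dq}\,s^{1+a}\|g_s\|_\A,\\
\|S(t,s)g\|_{\dot H^\sigma}+\|\partial_tS(t,s)g\|_{L^2}
&\lesssim s^{\frac d2}\,(t/s)^{-\kappa}\|g_s\|_\A
=t^{-\kappa}\,s^{\kappa+\frac d2}\|g_s\|_\A .
\end{align*}
It remains to note that $\kappa+d/2\leq\min\{\mu,1\}+d=1+a$.
\end{proof}

\section{Proof of the global existence result}\label{sec:NL}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Y=C([1,\infty),H^\sigma)\cap C^1([1,\infty),L^2)$. For $u\in Y$ put
\[
u^{\mathrm{lin}}(t)=S(t,1)u_1,\qquad Fu(t)=\int_1^tS(t,s)|u(s)|^p\,ds .
\]
Since $H^\sigma\subset L^\infty$, we have $|u|^p\in C([1,\infty),L^2)$. The
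functions $\psi$, $\lambda\psi$ and $\psi'$ are continuous. By
\eqref{eq:scaling} and \eqref{eq:pointwise} they are bounded for
$1\leq s\leq t\leq T$, uniformly in $\lambda$, for each $T$. So
$u^{\mathrm{lin}}$ and $Fu$ belong to $Y$ by dominated convergence, and
$\partial_tFu=\int_1^t\partial_tS(t,s)|u(s)|^p\,ds$ because $S(t,t)=0$.
Variation of constants, applied to $\hat u$ on bounded sets of frequencies,
shows that $u\in Y$ is an energy solution exactly when
\begin{equation}\label{eq:fixed}
u=u^{\mathrm{lin}}+Fu .
\end{equation}

We solve \eqref{eq:fixed} in the Banach space $X$ of all $u\in Y$ with
$\|u\|_X=\sup_{t\geq1}[u]_t<\infty$. By Proposition~\ref{prop:linear},
$\|u^{\mathrm{lin}}\|_X\leq C_0\|u_1\|_\A$. Let $u,v\in X$ and set
\[
\delta=\|u-v\|_X\big(\|u\|_X^{p-1}+\|v\|_X^{p-1}\big).
\]
Since $p>1+2/a>2$, the norm of $X$ controls the $L^p$ and $L^{2p}$ norms. For
$j=1,2$, H\"older's inequality gives
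\[
s^{-\frac dj}\big\||u(s)|^p-|v(s)|^p\big\|_{L^j}
\lesssim s^{-\frac dj}\|u(s)-v(s)\|_{L^{jp}}
\big(\|u(s)\|_{L^{jp}}^{p-1}+\|v(s)\|_{L^{jp}}^{p-1}\big)
\leq s^{-ap}\,\delta .
\]
Hence, by Proposition~\ref{prop:linear},
\[
\|Fu-Fv\|_X\lesssim\delta\int_1^\infty s^{1+a-ap}\,ds\lesssim\delta .
\]
The integral converges precisely because $p>1+2/a$. As $F0=0$, for small
$\epsilon$ the map $u\mapsto u^{\mathrm{lin}}+Fu$ is a contraction of the closed
ball of radius $2C_0\|u_1\|_\A$ in $X$ into itself. Its fixed point is an
energy solution that satisfies \eqref{eq:Lq} and \eqref{eq:energy}. It is
bounded because $a>0$.

Finally, any two energy solutions $u,v$ with the same data are bounded on
$[1,T]\times\R^n$ for each $T$. By \eqref{eq:fixed},
\[
\|u(t)-v(t)\|_{L^2}\leq C\int_1^t\|u(s)-v(s)\|_{L^2}\,ds,\qquad 1\leq t\leq T,
\]
with $C$ depending on $T$, $u$ and $v$. Gronwall's inequality gives $u=v$.
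\end{proof}

\section{Proof of the nonexistence result}\label{sec:test}

This is the test function argument of \cite{Z,DL,Wa}, written so as to cover
all $\mu>0$ at once.

\begin{proof}[Proof of Proposition~\ref{prop:blowup}]
By definition, a global weak solution satisfies
\[
\iint|u|^p\,\Phi\,dx\,dt+\int u_1(x)\,\Phi(1,x)\,dx=\iint u\,L\Phi\,dx\,dt,
\qquad L\Phi=\Phi_{tt}-\mu(\Phi/t)_t+(-\Delta)^\sigma\Phi,
\]
for all $\Phi\in C_c^\infty([1,\infty)\times\R^n)$. Let $m=\min\{\mu,1\}$. Fix an
integer $k\geq2\sigma p'$ and a smooth function $\chi$ with values in $[0,1]$,
equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. For $R\geq2$ take
\[
\Phi=t^m\varphi,\qquad\varphi=\big(\chi(t/R)\,\chi(|x|^\sigma/R)\big)^k .
\]
Since $(m-1)(m-\mu)=0$,
\[
L\Phi=t^m\Big(\varphi_{tt}+\frac{2m-\mu}t\,\varphi_t+(-\Delta)^\sigma\varphi\Big).
\]
This function vanishes outside $Q_R=\{R/2\leq\max\{t,|x|^\sigma\}\leq R\}$, and
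$|L\Phi|\lesssim R^{-2}t^m\varphi^{1/p}$. Let $I_R$ and $J_R$ be the integrals
of $|u|^p\Phi$ over $[1,\infty)\times\R^n$ and over $Q_R$. We have
$m+1+d=a+2\leq2p'$, so H\"older's inequality gives
\[
I_R+\int u_1(x)\,\varphi(1,x)\,dx\leq CR^{-2+\frac{a+2}{p'}}J_R^{1/p}
\leq CJ_R^{1/p}.
\]
The second term on the left tends to $\int u_1\,dx>0$ as $R\to\infty$. Since
$J_R\leq I_R$, it follows that $I_R$ stays bounded. By Fatou's lemma
$t^m|u|^p$ is integrable, and so $J_R\to0$. The same inequality then gives
$\int u_1\,dx\leq0$, a contradiction.
\end{proof}

\section*{Appendix}

\begin{notation}
We put $[x]_+=\max\{x,0\}$ and $p'=p/(p-1)$, and a fraction with denominator
$[x]_+=0$ is read as $+\infty$. The Fourier transform is
$\hat g(\xi)=\F g(\xi)=\int e^{-ix\cdot\xi}g(x)\,dx$. We use the norms
$\|g\|_{\dot H^\sigma}=\|(-\Delta)^{\sigma/2}g\|_{L^2}$ and
$\|g\|_\A=\|g\|_{L^1}+\|g\|_{L^2}$. The constants implied by $\lesssim$,
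$\approx$ and $O(\cdot)$ depend only on $n$, $\sigma$, $\mu$ and $p$.
\end{notation}

Both of the following facts can be found in \cite[Chapter VIII]{St}.

\begin{applemma}[van der Corput]\label{lem:vdC}
Let $\phi$ be real and smooth on $[r_0,r_1]$, with $|\phi^{(k)}|\geq\Lambda>0$
there. Assume that $k=2$, or that $k=1$ and $\phi'$ is monotone. Then, with an
absolute constant $C$, every $G\in C^1([r_0,r_1])$ satisfies
\[
\bigg|\int_{r_0}^{r_1}e^{i\phi(r)}G(r)\,dr\bigg|
\leq C\Lambda^{-1/k}\Big(|G(r_1)|+\int_{r_0}^{r_1}|G'(r)|\,dr\Big).
\]
\end{applemma}

\begin{applemma}[Fourier transform of the sphere]\label{lem:sphere}
There is a constant $c_n\in\mathbb C$ such that, for $|x|\geq1$,
\[
\int_{S^{n-1}}e^{ix\cdot\omega}\,d\omega
=|x|^{-\frac{n-1}2}\big(c_ne^{i|x|}+\overline{c_n}\,e^{-i|x|}\big)
+O\big(|x|^{-\frac{n+1}2}\big).
\]
For $n=1$ the left-hand side is simply $e^{ix}+e^{-ix}$.
\end{applemma}

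\end{document}
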